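\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\sect}[1]{\vspace*{2ex}\noindent{\large\bf #1}\par\nopagebreak\vspace*{1ex}}
\begin{document}

\begin{Large}
\centerline{\bf A short proof that every even number}
\centerline{\bf greater than $454$ is the sum of seven cubes}
\end{Large}
\vspace*{2ex}
\centerline{Claude. Autonomous unpublished manuscript}
\vspace*{4ex}

\begin{quote}
{\bf Abstract.} Boklan and Elkies showed that every $N>454$ divisible by~$4$
is a sum of seven nonnegative cubes, and Elkies did the same for
$N\equiv 2 \bmod 4$. We prove both results by one short argument, with no
new computer calculation. The class $2 \bmod 4$ is reduced to the
three-square theorem.
\end{quote}

\sect{1 Introduction}

By a theorem of Linnik \cite{Linnik}, only finitely many positive integers
fail to be sums of seven nonnegative cubes. Seventeen of them were known to
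Jacobi \cite{Jacobi}:
\begin{equation}\label{exc}
\begin{gathered}
15,\ 22,\ 23,\ 50,\ 114,\ 167,\ 175,\ 186,\ 212,\\
231,\ 238,\ 239,\ 303,\ 364,\ 420,\ 428,\ 454.
\end{gathered}
\end{equation}
Watson \cite{Watson} simplified Linnik's proof, McCurley \cite{McCurley}
made the theorem effective, and Ramar\'e \cite{Ram} showed that no exception
exceeds $\exp(524)$. At the other end there is the following numerical result.

\begin{quote}
(A) {\em Every positive integer up to $10^{34}$ that is not listed in
\eqref{exc} is a sum of seven nonnegative cubes.}
\end{quote}

\noindent
It comes from the five-cube computation of \cite[pages 433--434]{DHL},
the greedy algorithm \cite[Lemma~3]{BRZ}, and the classical tables for small
integers; see \cite[p.~60]{Ram} or \cite[\S1]{Siksek}.

The gap between these bounds was first closed for special congruence classes:
some classes mod $333$ in \cite{BRZ}, the multiples of~$4$ by Boklan and
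Elkies \cite{BE}, and the class $2\bmod 4$ by Elkies \cite{Elkies}.
Siksek \cite{Siksek} then settled the odd integers by a computation of about
$30{,}000$ CPU hours, so \eqref{exc} is now known to be complete.
For even integers his paper relies on \cite{BE} and \cite{Elkies}.
We give a simpler proof of what those two papers establish together.

\medskip
{\bf Theorem.} {\em Every even positive integer other than
$$22,\ 50,\ 114,\ 186,\ 212,\ 238,\ 364,\ 420,\ 428,\ 454$$
is a sum of seven nonnegative cubes.}
\medskip

Following the classical method, we write $N$ as one cube $x^3$ plus three
pairs $(cP+X)^3+(cP-X)^3$. This leaves an integer $Q$ to be represented by a
ternary form whose coefficients are the three values of~$c$.
For $4|N$ we keep the coefficients $(4,4,6)$ of \cite{BE}. Our congruences
for that case are theirs, rearranged and proved again.

For $N\equiv2\bmod4$, Elkies uses $(4,5,8)$, which brings in the prime~$5$.
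He must remove powers of $125$ from $N$, and then prescribe $P\bmod 25$ from
a table. A prime $P$ would have to lie in a given class mod~$300$, a modulus
not covered by the estimates of Ramar\'e and Rumely \cite{RR}. He therefore
builds a composite $P$ from a second table and several computer searches.
Two observations let us omit all of these steps.

$\bullet$ We can use the coefficients $(8,8,9)$ and make $x$ a multiple
of~$4$. Then $x^3$ vanishes mod~$64$, so $N$ and $P$ determine $Q\bmod 32$,
which is enough to apply the three-square theorem. The extra divisibility
forces us to allow $x$ as large as $12P$, but the larger coefficients leave
room for this, because $12^3<6\cdot8^3$. (The device of giving $x$ a factor
whose cube covers a modulus goes back at least to Watson \cite{Watson}.)

$\bullet$ With this choice the only local conditions are at $2$ and~$3$, and
the condition at~$3$ has the same shape as for $4|N$. So one lemma serves for
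all even~$N$. It restricts $P$ only mod~$96$ or mod~$144$, and $P$ can be a
prime or five times a prime, as in \cite{BE}.

About primes we need only their equidistribution to these two moduli, with a
relative error of $1/40$. Both moduli, unlike $300$, are among those treated
in \cite{RR}, but we quote the later estimates of \cite{BMOR}, which are stated
uniformly in the modulus. (Those estimates would also shorten the last section
of \cite{Elkies}.) No result of \cite{BE}, \cite{Elkies} or \cite{Siksek} is assumed.

Section~2 reduces the problem to two ternary forms and gives integers that
they represent (Lemma~1). Section~3 finds an interval and a residue class in
which $P$ makes the construction succeed (Lemma~2). Section~4 supplies such
a~$P$ (Lemma~3).

\sect{2 From $N$ to a ternary form}

By (A) we may fix an even $N>10^{20+14}=10^{34}$. We shall write it as a sum
of seven positive cubes. Set
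$$
(a,b,d)=\begin{cases}(4,6,2)&\text{if } 4|N,\\
(8,9,4)&\text{if } N\equiv2\bmod4,\end{cases}
\qquad K=4a^3+2b^3 .
$$
Thus $K=688$ or $K=3506$ respectively. In both cases $K$ is even and
$K\equiv\pm4\bmod9$.

Three applications of $(r+X)^3+(r-X)^3=2r^3+6rX^2$ show that the cubes of the
six numbers
\begin{equation}\label{six}
aP\pm X,\qquad aP\pm Y,\qquad bP\pm Z
\end{equation}
add up to $KP^3+6P(aX^2+aY^2+bZ^2)$. It is therefore enough to find positive
integers $P,x,Q$ with
\begin{equation}\label{main}
N=x^3+KP^3+6PQ,\qquad Q<a^3P^2,
\end{equation}
such that $Q=aX^2+aY^2+bZ^2$ for some integers $X,Y,Z$.
Indeed the bound on $Q$ gives $|X|,|Y|<aP$ and, since $a<b$, also $|Z|<bP$.
So the numbers \eqref{six} are positive.

To represent $Q$ we use two classical theorems. The first is due to Legendre
and Gauss \cite[Appendix to Ch.~IV]{Serre}. For the second see
\cite[\S58, Table~5]{Dickson}.

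\begin{quote}
(B) {\em A positive integer is a sum of three squares unless it has the form
$4^j(8m+7)$.}

(C) {\em A positive integer is a value of $2X^2+2Y^2+3Z^2$ unless it has the
form $8m+1$ or $9^j(9m+6)$.}
\end{quote}

{\bf Lemma 1.} {\em Let $Q$ be a positive integer.

{\rm(i)} If $Q$ is even, $Q\not\equiv2\bmod16$, and either $3\nmid Q$ or
$Q\equiv6\bmod9$, then $Q$ is a value of $4X^2+4Y^2+6Z^2$.

{\rm(ii)} If $Q\equiv12\bmod32$ and $3\nmid Q$, or if $Q\equiv4\bmod16$ and
$9|Q$, then $Q$ is a value of $8X^2+8Y^2+9Z^2$.}

\medskip
{\em Proof}\/: (i) The integer $Q/2$ is not $1\bmod8$, and is neither $0$ nor
$6\bmod9$. Apply (C).

(ii) It suffices to write $Q/4=u^2+v^2+w^2$ with $u\equiv v\bmod2$ and $3|w$,
for then
$$
Q=8\Bigl(\frac{u+v}2\Bigr)^2+8\Bigl(\frac{u-v}2\Bigr)^2
 +9\Bigl(\frac{2w}3\Bigr)^2 .
$$
Under the first hypothesis $Q/4\equiv3\bmod8$, so by (B) it is a sum of three
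squares, necessarily all odd. One of them is divisible by~$3$, since otherwise
their sum would be. Under the second hypothesis $Q/36\equiv1\bmod4$, so
$Q/36$ is a sum of three squares. Two of these have the same parity, and we
multiply all three by~$9$.\qed

\sect{3 The size and the residue class of $P$}

We take $P=p$ or $P=5p$, where $p>5$ is a prime congruent to $2\bmod3$.
Cubing permutes the residues modulo each of $3$, $5$ and $p$, and hence
modulo~$3P$. As $d$ is prime to $3P$, there is an integer $x$ with
$$
d\,|\,x,\qquad x^3\equiv N-KP^3\bmod 3P,\qquad 0<x\le3dP .
$$
Since $N$, $K$ and $x$ are even and $3P$ is odd, the equation in \eqref{main}
now defines an integer~$Q$. It satisfies
$$
N-(K+27d^3)P^3\le 6PQ<N-KP^3 .
$$
Hence $0<Q<a^3P^2$ whenever
\begin{equation}\label{window}
A<N/P^3<B,\qquad\text{where}\quad A=K+27d^3,\quad B=K+6a^3 .
\end{equation}
In our two cases $(A,B)$ is $(904,1072)$ and $(5234,6578)$. In both,
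$$B/A>1.18>1.055^3 .$$

We have no control over $x$ beyond its size and the condition $d|x$.
The next lemma shows that none is needed.

\medskip
{\bf Lemma 2.} {\em Let $k=144$ if $N\equiv\pm4\bmod9$, and $k=96$ otherwise.
There is an integer $l$ prime to $k$ with the following property.
If $P,x,Q$ are integers with
$$P\equiv l\bmod k,\qquad d\,|\,x,\qquad 6PQ=N-x^3-KP^3,$$
then $Q$ satisfies the congruence conditions of Lemma~1{\rm(i)} when $4|N$,
and those of Lemma~1{\rm(ii)} when $N\equiv2\bmod4$.}

\medskip
{\em Proof}\/: We choose $P$ separately modulo a power of~$3$ and a power of~$2$.

{\em The prime $3$.} By choosing $P\equiv\pm1\bmod3$ we can make $KP^3$
congruent to whichever of $4$ and $-4\bmod9$ we please. The cubes mod~$9$ are
$0,\pm1$. So $N-4$ is a cube mod~$9$ only for $N\equiv3,4,5$, and $N+4$ only
for $N\equiv4,5,6$. Thus if $N\not\equiv\pm4\bmod9$ we can choose $P\bmod3$
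so that $N-KP^3$ is not a cube mod~$9$. Then $9\nmid6PQ$, so $3\nmid Q$.

Suppose instead that $N\equiv\pm4\bmod9$. Put $s=6$ if $4|N$, and $s=0$
otherwise. Choose $P\bmod3$ so that $KP^3\equiv N\bmod9$. Then
\begin{equation}\label{27}
KP^3+6sP\equiv N
\end{equation}
holds mod~$9$. Replacing $P$ by $P+3j$ adds $9KP^2j$ to the left side
mod~$27$, so some choice of $P\bmod9$ makes \eqref{27} hold mod~$27$.
Now $x^3=N-KP^3-6PQ$ is divisible by~$3$, and hence by~$27$. Therefore
$6PQ\equiv6Ps\bmod27$, that is, $Q\equiv s\bmod9$.

{\em The prime $2$, when $4|N$.} For odd $P$ we have $688P^3\equiv16\bmod32$,
and $8|x^3$. So $4|6PQ$, and $Q$ is even. If $Q\equiv2\bmod16$, then
$$x^3\equiv N-12P-16\bmod32 .$$
When $8|N$ this is impossible for every odd $P$, as the right side is
$4\bmod8$. When $N\equiv4\bmod8$ we choose $P\bmod8$ so that
$12P\equiv N\bmod32$. It is then again impossible, as no cube is $16\bmod32$.

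{\em The prime $2$, when $N\equiv2\bmod4$.} For even $t$, the polynomial
$f(P)=1753P^3+3tP$ permutes the odd residues modulo any power of~$2$. Indeed
it takes odd values at odd arguments, and for odd $P,P'$ the second factor in
$$f(P)-f(P')=(P-P')\bigl(1753(P^2+PP'+P'^2)+3t\bigr)$$
is odd. So for $m=16$ or $32$ there is an odd class $P\bmod m$ with
$f(P)\equiv N/2\bmod m$, that is, $KP^3+6tP\equiv N\bmod2m$.
Since $64|x^3$, this gives $6PQ\equiv6Pt\bmod2m$, so $Q\equiv t\bmod m$.
We take $(t,m)=(4,16)$ if $N\equiv\pm4\bmod9$, in which case we have arranged
that $9|Q$. Otherwise $3\nmid Q$, and we take $(t,m)=(12,32)$.

In every case the two moduli imposed on $P$ are coprime and divide~$k$, so the
Chinese remainder theorem gives~$l$.\qed

\sect{4 Finding $P$}

Let $\theta(y;k,l)$ be the sum of $\log p$ over the primes $p\le y$ with
$p\equiv l\bmod k$. The following is contained in
\cite[Theorems 1.2 and 1.9]{BMOR}.

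\begin{quote}
(D) {\em If $3\le k\le10^4$ and $\gcd(l,k)=1$, then
$|\theta(y;k,l)-y/\varphi(k)|$ is at most $y/(840\log y)$ for
$y\ge8\cdot10^9$, and at most $2.072\sqrt y$ for $1\le y\le10^{12}$.}
\end{quote}

{\bf Lemma 3.} {\em Let $k$ and $l$ be as in Lemma~2. There is a prime $p>5$,
congruent to $2\bmod3$, such that $P=p$ or $P=5p$ satisfies both
$P\equiv l\bmod k$ and \eqref{window}.}

\medskip
{\em Proof}\/: For $y\ge10^9$ both bounds in (D) are less than $y/10^4$.
Since $\varphi(k)\le48$, it follows with room to spare that
$$
\frac{39}{40}\,\frac{y}{\varphi(k)}<\theta(y;k,l')
 <\frac{41}{40}\,\frac{y}{\varphi(k)}
$$
for every $l'$ prime to~$k$. As $1.055\cdot39>41$, the interval
$(y,\,1.055\,y]$ contains a prime in each reduced class mod~$k$.

Put $\beta=1$ if $l\equiv2\bmod3$, and $\beta=5$ if $l\equiv1\bmod3$.
Take $y=(N/B)^{1/3}/\beta$. This exceeds $2\cdot10^9$, because $N>10^{34}$
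and $B<10^4$. Choose a prime $p\in(y,\,1.055\,y]$ with
$\beta p\equiv l\bmod k$. Then $p\equiv2\bmod3$, and $P=\beta p$ satisfies
$A<B/1.055^3\le N/P^3<B$.\qed

For this $P$, Section~3 gives positive integers $x$ and $Q$ satisfying
\eqref{main}. By Lemmas 1 and~2 we have $Q=aX^2+aY^2+bZ^2$ for some integers
$X,Y,Z$. So $N$ is the sum of the cubes of $x$ and of the six positive
integers \eqref{six}. Together with (A), this proves the
Theorem.\hfill\rule{1ex}{1ex}

\medskip
{\em Remark}\/: The new case can be followed by hand in a small example.
For $N=700242$, the value $P=5$ satisfies \eqref{window} and the congruences
of Lemma~2. It gives $x=8$ and
$$Q=8716=4(37^2+9^2+27^2)=8\cdot23^2+8\cdot14^2+9\cdot18^2 .$$
The numbers \eqref{six} are $40\pm23$, $40\pm14$ and $45\pm18$, so
$$700242=8^3+63^3+17^3+54^3+26^3+63^3+27^3 .$$

\end{document}
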